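\documentclass{amsart}
\usepackage{amssymb}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\u{\mathfrak u}
\def\t{\mathfrak t}
\def\k{\mathfrak k}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\a{\mathfrak a}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\w{\mathbf w}
\def\bu{\mathbf u}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Ad{\mathrm{Ad}}
\def\Re{\mathrm{Re}}
\def\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Algebraic factorization of Evens-Lu systems]{Algebraic factorization of Evens-Lu Hamiltonian systems on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

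\begin{abstract}
Caine and Pickrell computed the Hamiltonian systems carried by the
symplectic leaves of the Evens-Lu Poisson structure on a symmetric
space, and factored them into planes when the space is a group. We
show that every leaf, in compact or noncompact type, is a product of
planes in global coordinates which are algebraic functions. For all
classical spaces, and all but seven exceptional ones, the coordinates
diagonalize the torus action and so factor the momentum map. For the
remaining seven they diagonalize a subtorus of codimension at most
two, and the full torus can be diagonalized algebraically near its
fixed point.
\end{abstract}

\keywords{Symmetric spaces, Poisson structures, Darboux coordinates, rational loops}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X=U/K$ be an irreducible simply connected compact symmetric space,
with $U$ simply connected. Write $\Theta$ for its involution and
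$X_0=G_0/K$ for its noncompact dual. Given a $\Theta$-stable triangular
decomposition
\[
\g=\n^-+\h+\n^+
\]
of $\g=\u^\C$, Evens and Lu (\cite{EL}) define homogeneous Poisson
structures $\Pi_X$ and $\Pi_{X_0}$. The leaves $S(\w)$ of $\Pi_X$ are
labelled by certain representatives $\w$ of Weyl group elements $w$.
Each is a Hamiltonian space for a torus $T_w$ which fixes the point
$\w$ (\cite{FL}, \cite{C}).

The main theorem of Caine and Pickrell (\cite[Theorem 4.1]{CP})
identifies $S(\w)$ with a double coset space $R\backslash G_0/K$
carrying an explicit two-form. When $X$ is a group they go further.
By work of Lu (\cite{Lu}), the generic leaf then has algebraic
coordinates in which the form, the momentum map and the invariant
measure all factor (\cite[Theorem 5.2]{CP}). Pickrell observed in
\cite[Section 3]{Pi2} that nothing comparable was known for the other
symmetric spaces. Our purpose is to construct such coordinates.

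Recall that a map is \emph{Nash} if it is real analytic and
semialgebraic. Thus Nash functions are single-valued analytic branches
of algebraic functions. For a complex valued function $\zeta$ put
\[
\omega_\C(\zeta)=\frac{i\,d\zeta\wedge d\bar\zeta}{1+|\zeta|^2}.
\]

\begin{defn}
An \emph{algebraic factorization} of a leaf $(S,\omega)$ is a Nash
diffeomorphism $(\zeta_1,\dots,\zeta_n)\colon S\to\C^n$ such that
\begin{equation}\label{factored}
\omega=\sum_{j=1}^n c_j\,\omega_\C(\zeta_j)
\end{equation}
for positive rational numbers $c_j$. It is \emph{equivariant} for a
torus acting on $S$ if the torus multiplies each $\zeta_j$ by a
character.
\end{defn}

In an equivariant factorization the momentum map is a linear
combination of the functions $\log(1+|\zeta_j|^2)$. The following
spaces, in Cartan's notation, will need separate treatment:
\begin{equation}\label{seven}
\mathrm{G},\quad \mathrm{FI},\quad \mathrm{EII},\quad \mathrm{EV},\quad
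\mathrm{EVI},\quad \mathrm{EVIII},\quad \mathrm{EIX}.
\end{equation}

\begin{theorem}\label{main}
Every symplectic leaf of $(X,\Pi_X)$ and of $(X_0,\Pi_{X_0})$ has an
algebraic factorization. More precisely:
\begin{enumerate}
\item[(a)] If $X$ is not in the list (\ref{seven}), in particular if
$X$ is classical, then every leaf $S(\w)$ has a $T_w$-equivariant
algebraic factorization. So does every non-open leaf of a space in
(\ref{seven}), except possibly when $X$ is $\mathrm{EVIII}$ and $w$ is
a reflection.
\item[(b)] Each remaining leaf has an algebraic factorization which is
equivariant for a subtorus of $T_w$ of codimension at most one, or at
most two for the open leaves of $\mathrm{EVIII}$.
\item[(c)] Without exception, $\w$ has an invariant neighborhood in
$S(\w)$ with $T_w$-equivariant Nash coordinates satisfying
(\ref{factored}).
\item[(d)] The conclusions for $S(1)$ hold for every leaf of
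$\Pi_{X_0}$.
\end{enumerate}
\end{theorem}

We have not been able to decide whether the leaves in (b) have a
global algebraic factorization equivariant for all of $T_w$.

The coordinates are produced by a finite procedure, whose steps are
triangular factorization, separation of the zeros of a polynomial,
partial fractions and square roots. Arguments of Moser type, as in
\cite{KT}, give smooth normal forms for Hamiltonian torus spaces, but
they integrate vector fields and say nothing about algebraicity. For
the classical Hermitian spaces, Bonechi, Qiu and Tarlini (\cite{BQT})
found integrable systems formed by the eigenvalues of a Nijenhuis
tensor. Those functions are continuous but in general not smooth.

Several ideas in the proof come from earlier work. Splitting off a
plane by a Poisson action of $SU(2)$ is Lu's method, and we combine it
with the usual induction on orbits in the flag manifold (see
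\cite{RS}). The loops of Section \ref{loops} are Hermitian analogues of
points in the generalized affine Grassmannian slices of \cite{BFN}. The
way we cut them in two is modelled on the factorization property of
zastava spaces, whose trigonometric Poisson structure is studied in
\cite{FKRD}. Holomorphic coordinates on minuscule slices were found in
\cite{KP}.

The paper is arranged as follows. Section \ref{background} fixes
notation and rewrites the Caine-Pickrell form in terms of triangular
factorization.

In Section \ref{reduction} we show that any leaf is equivariantly a
product of planes and an open leaf of an equal rank space.

Section \ref{loops} contains the main construction. We join a point of
the space to the identity by a rational loop, write the symplectic form
as a sum of residues, and evaluate that sum one simple root at a time.

In Section \ref{minuscule} this gives global equivariant coordinates on
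the open leaves of the equal rank spaces outside (\ref{seven}). We also
factor their momentum maps and invariant measures.

Section \ref{exceptional} treats the spaces in (\ref{seven}) and
finishes the proof of Theorem \ref{main}.

\section{Background and Notation}\label{background}

We follow the conventions of \cite{CP}. Thus $G$ is the
complexification of $U$, the involution $g\mapsto g^{-*}$ fixes $U$ and
interchanges $\n^\pm$, and $g^\sigma=g^{-*\Theta}$ fixes $G_0$, whose
Lie algebra is $\g_0=\k+\p$. Put $\t=\h\cap\u$ and $\a=i\t$. The groups
$T$, $A$, $H$, $N^\pm$, $B^\pm=HN^\pm$ and $W$ have their usual
meanings, and $\langle\cdot,\cdot\rangle$ is the Killing form.

For a positive root $\beta$ fix an $\mathfrak{sl}_2$-triple
$e_\beta,h_\beta,f_\beta=e_\beta^*$, so that
$\langle e_\beta,f_\beta\rangle=2/\langle\beta,\beta\rangle$. For a
simple root $\alpha$ we write elements of the corresponding
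$SL(2,\C)$ as matrices, and put
$r_\alpha=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Let $V_\alpha^\pm\subset N^\pm$ be the subgroup generated by the root
subgroups other than that of $\pm\alpha$.

Let $G$ act on itself by $g\cdot x=gxg^{-\sigma}$, and identify $X$
with $U\cdot1$. The operator $\H$ which is $-i$, $0$, $i$ on $\n^-$,
$\h$, $\n^+$ defines an element of $\wedge^2\u$, and $\Pi_X$ is the
bivector field which this element generates on $X$. The action
$U\times X\to X$ is Poisson when $U$ carries $\pi_U=\H^r-\H^l$.

The leaves of $\Pi_X$ are the projections of the $G_0$-orbits in
$U=N^-A\backslash G$, that is, the sets $X\cap N^-A\cdot x$. Each is
contractible and contains a point $\w\in N_U(T)$
(\cite[Theorem 2.5 and Section 4]{CP}). Since $\g=\n^-+\a+\u$, the
manifold $X$ is transverse to the $N^-A$-orbits in $G\cdot1$. These
orbits are semialgebraic, so the leaves are embedded Nash submanifolds.
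We write $\omega$ for their symplectic forms. The torus $T_w$ is the
identity component of the subgroup of $T$ fixed by
$\Ad(\w)\circ\Theta$.

\begin{notation}
For $G$-valued functions on a manifold put
\[
[g_1|g_2]=\langle g_1^{-1}dg_1\wedge dg_2\,g_2^{-1}\rangle,\qquad
[g_1|\cdots|g_m]=\sum_{j=2}^m[g_1\cdots g_{j-1}|g_j].
\]
If $g=lhu$ takes values in the big cell $N^-HN^+$, put
\[
\Omega(g)=[l|h|u]=\langle\Ad(h^{-1})(l^{-1}dl)\wedge du\,u^{-1}\rangle.
\]
\end{notation}

Expanding both sides verifies the familiar Polyakov-Wiegmann cocycle
identity $[g_1|g_2]+[g_1g_2|g_3]=[g_2|g_3]+[g_1|g_2g_3]$. It implies
\begin{equation}\label{merge}
[\cdots|g|g'|\cdots]=[\cdots|gg'|\cdots]+[g|g'].
\end{equation}
Note also that $\Omega(gt)=\Omega(g)$ for constant $t\in H$.

\begin{lemma}\label{gauss}
If $b$ and $b'$ take values in $B^-$ and $B^+$ and have the same
diagonal part, then $\Omega(bgb')=\Omega(g)+[b|g|b']$.
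\end{lemma}

\begin{proof}
By (\ref{merge}) the right side is $[b|l|h|u|b']$. Let $a$ be the
common diagonal part, and write $bl=l'a$ and $ub'=au'$. The forms
$[b|l]$, $[l'|a]$, $[u|b']$, $[a|u']$ vanish, because $\n^\pm$ is
orthogonal to $\h+\n^\pm$. Hence
\[
[b|l|h|u|b']=[l'|a|h|a|u']=\Omega(bgb')+[a|h|a].
\]
The last term is zero because $H$ is abelian and the Killing form is
symmetric.
\end{proof}

We say that $X$ has \emph{equal rank} if $\Theta$ is trivial on $\h$.
Then $S(1)=X\cap N^-AN^+$, which is open in $X$. The diagonal part
$h\colon S(1)\to A$ is proper. Indeed $X$ is compact, and $N^-AN^+$ is
the set where the fundamental matrix coefficients $h^\Lambda$ are all
positive.

\begin{lemma}\label{form}
Suppose that $X$ has equal rank.
\begin{enumerate}
\item[(a)] On $S(1)$ we have $\omega=\frac i4\Omega(x)$.
\item[(b)] For $Y\in\a$, the contraction of $\omega$ with the vector
field generated by $iY$ is $\frac12\,d\langle\log h,Y\rangle$.
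\end{enumerate}
\end{lemma}

\begin{proof}
For $g_0\in G_0$ write $g_0=b^{-1}\bu$ with $b\in N^-A$ and $\bu\in U$.
By \cite[Theorem 4.1]{CP}, the map $g_0K\mapsto x=\bu\cdot1=bb^{-\sigma}$
is a submersion onto $S(1)$ which pulls $\omega$ back to
\[
([g_0,Z],[g_0,Z'])\mapsto\langle\H\,\Ad(\bu)Z,\Ad(\bu)Z'\rangle,
\qquad Z,Z'\in\p.
\]
Part (b) is then \cite[Theorem 2.5(c)]{CP}, since $h$ is the inverse
square of the $A$-part of $g_0$.

Put $\chi=db\,b^{-1}$ and
$\psi=\Ad(\bu^{-1})\chi=\Ad(g_0^{-1})(b^{-1}db)$. Then
$\psi=\bu^{-1}d\bu-g_0^{-1}dg_0$. So $\psi$ takes values in
$\k+\p^\C$, and the $\p$-part of $g_0^{-1}dg_0$ is
$-\frac12(\psi+\psi^*)$. The displayed form is therefore
$-\frac i4\langle\chi\wedge\chi^*\rangle
=-\frac i4\langle\psi\wedge\psi^*\rangle$. On the other hand, Lemma
\ref{gauss} gives
$\Omega(x)=[b|b^{-\sigma}]=-\langle\psi\wedge\psi^\sigma\rangle$. The
$\k$-part of $\psi$ contributes to neither expression, and $\sigma$
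agrees with $*$ on $\p^\C$. This proves (a).
\end{proof}

\section{Reduction to the Equal Rank Case}\label{reduction}

Fix a leaf $S(\w)$ and let $\theta=\Ad(\w)\circ\Theta$. This involution
permutes the roots. Those which it fixes are called \emph{imaginary}.
The tangent space of $X$ at $\w$ is the $(-1)$-eigenspace
$\u^{-\theta}$, and on it $\Pi_X$ is given by
$\frac12(\H+\theta\H\theta)$. Hence
\begin{equation}\label{dimension}
\dim S(\w)=2\dim_\C(\n^+\cap\theta\n^+)^{-\theta}.
\end{equation}

For a simple root $\alpha$, let $C_\alpha$ be the set of matrices in
the corresponding $SU(2)$ whose upper right entry is positive. They are
the matrices $k(\zeta)r_\alpha$, where
\[
k(\zeta)=\frac1{\sqrt{1+|\zeta|^2}}
\begin{pmatrix}1&\zeta\\-\bar\zeta&1\end{pmatrix},\qquad\zeta\in\C.
\]
By the standard calculation in $SU(2)$ (cf.\ \cite{Lu}), $C_\alpha$ is
a leaf of $\pi_U$ with symplectic form
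$\omega_\C(\zeta)/\langle\alpha,\alpha\rangle$. Its boundary lies in
$T$, where $\pi_U$ vanishes.

\begin{lemma}\label{complexstep}
Suppose that $\alpha$ is simple, $\theta\alpha>0$ and
$\theta\alpha\ne\alpha$. Put $\w'=r_\alpha^{-1}\cdot\w$. Then
\[
F\colon C_\alpha\times S(\w')\to S(\w),\qquad F(k,x)=k\cdot x,
\]
is a Nash symplectomorphism. Under $F$, an element $t\in T_w$
multiplies $\zeta$ by $t^\alpha$ and acts on $S(\w')$ by
$r_\alpha^{-1}tr_\alpha\in T_{w'}$.
\end{lemma}

\begin{proof}
Let $N_\alpha=\exp(\C e_\alpha)$. Since $k(\zeta)\in N^-AN_\alpha$ and
$r_\alpha N^-Ar_\alpha^{-1}=V_\alpha^-AN_\alpha$, the image of $F$ lies
in $X\cap N^-AN_\alpha\cdot\w$. For $Z\in\C e_\alpha$ the element
$\exp(Z-\theta Z^*)$ fixes $\w$. By the hypothesis on $\theta\alpha$ it
lies in $V_\alpha^-\exp Z$. Thus
$N_\alpha\cdot\w\subset N^-\cdot\w$, and $F$ maps into $S(\w)$.

Passing from $\w$ to $\w'$ removes, up to conjugation by $r_\alpha$,
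exactly the roots $\alpha$ and $\theta\alpha$ from
$\n^+\cap\theta\n^+$. By (\ref{dimension}), $F$ is a Poisson map between
symplectic manifolds of the same dimension. It is therefore a local
symplectomorphism.

Next, $F$ is proper. It extends to the compact set
$\overline{C_\alpha}\times\overline{S(\w')}$. A boundary point of
$S(\w')$ lies in an $N^-A$-orbit of smaller dimension, hence by
transversality in a leaf of smaller dimension. At each added point
$(k,x)$ we therefore have
\[
\operatorname{rank}\Pi_X(k\cdot x)\le
\operatorname{rank}\pi_U(k)+\operatorname{rank}\Pi_X(x)<\dim S(\w),
\]
so no added point maps to $S(\w)$. Thus $F$ is a connected covering of
a contractible manifold, and hence a diffeomorphism. The last assertion
follows from $tk(\zeta)t^{-1}=k(t^\alpha\zeta)$.
\end{proof}

Let $U'\subset U$ be the connected semisimple subgroup whose roots are
the imaginary roots, and put $X'=U'/(U')^\theta$. We give $X'$ the
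Evens-Lu structure defined by the induced triangular decomposition and
the restriction of $\langle\cdot,\cdot\rangle$. On each simple factor
this restriction is a positive rational multiple of the Killing form.
The torus $T_w$ acts on $X'$ by conjugation, through the maximal torus
of the adjoint group of $U'$.

\begin{proposition}\label{cuspidal}$\phantom{a}$
\begin{enumerate}
\item[(a)] The imaginary roots are $W$-conjugate to the subsystem
spanned by a set of simple roots, and $X'$ is a product of irreducible
simply connected equal rank spaces.
\item[(b)] There is a $T_w$-equivariant Nash symplectomorphism
$S(\w)\simeq\C^m\times S'$. Here $S'$ is the leaf through the basepoint
of $X'$, and $\C^m$ carries a diagonal action and a form
(\ref{factored}).
\end{enumerate}
\end{proposition}

\begin{proof}
In Lemma \ref{complexstep}, conjugation by $r_\alpha$ matches the
positive imaginary roots for $\w$ and $\w'$, and the associated spaces
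$X'$. By induction on dimension we may assume that the lemma does not
apply. Let $J$ be the set of imaginary simple roots. For a simple root
$\alpha\notin J$, the root $\theta\alpha$ is then negative, and it is
not in the span of $J$. Summing the coefficients outside $J$, we find
that $\theta\beta<0$ for every positive root $\beta$ not in the span of
$J$. So $J$ spans the imaginary roots, and $U'$ is simply connected.
Since $\theta$ fixes a maximal torus of $U'$, part (a) follows.

Write $\H=\H'+\H''$, where $\H'$ is the corresponding operator for
$U'$, extended by zero. Then $\H''$ commutes with $\Ad(U')$ and
anticommutes with $\theta$. It therefore contributes nothing to $\Pi_X$
along $U'\cdot\w$. This orbit is thus a compact Poisson submanifold,
equivariantly isomorphic to $X'$, and it contains $S(\w)$.
\end{proof}

\section{Hermitian Loops}\label{loops}

In this section $G$ is any complex semisimple group of adjoint type,
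with compact form $U$ and a triangular decomposition. Fix $\nu\in\a$
such that
\begin{equation}\label{depth}
\beta(\nu)\in\{0,\pm1,\pm2\}\quad\text{for every root }\beta.
\end{equation}
To $\xi\in\Ad(U)\nu$ we attach the rational loop
\[
\gamma_\xi(y)=\Big(\frac{1-y}{1+y}\Big)^{\xi},\qquad
\gamma_\xi(0)=1,\qquad\gamma_\xi(\infty)=(-1)^\xi.
\]
Put $f^\dagger(y)=f(\bar y)^*$. Then $\gamma_\xi^\dagger=\gamma_\xi$.
The set of $\xi$ such that $\gamma_\xi$ maps $i\R\cup\{\infty\}$ into
the big cell is open, semialgebraic and $T$-invariant. Let $M=M_\nu$ be
its component containing $\nu$.

\begin{theorem}\label{looptheorem}
For each positive root $\beta$ with $\beta(\nu)\neq0$ there are Nash
functions $\zeta_\beta,\zeta'_\beta\colon M\to\C$ of $T$-weight
$\beta$, with $\zeta'_\beta=0$ when $|\beta(\nu)|=1$, such that the
forms
\[
\omega_\pm=\sum_{\beta>0,\ \pm\beta(\nu)>0}
\frac{\omega_\C(\zeta_\beta)-\omega_\C(\zeta'_\beta)}
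{\langle\beta,\beta\rangle}
\]
have the following properties.
\begin{enumerate}
\item[(a)] $\frac i4\,\Omega((-1)^\xi)=\omega_++\omega_-$.
\item[(b)] Let $\iota$ be an automorphism of $G$ which preserves $U$
and the triangular decomposition, with $\iota\nu=-\nu$. Then $\omega_+$
and $\omega_-$ have the same restriction to $M\cap\Ad(U^\iota)\nu$.
\item[(c)] If $|\beta(\nu)|=2$, then $d\zeta_\beta\ne0$ at $\nu$.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{list}{$\bullet$}{}
\item The residue theorem writes $\Omega((-1)^\xi)$ as a sum of
contributions from the two half-planes. These are unchanged by
triangular gauge transformations (Lemma \ref{gauge}).
\item We replace $\gamma_\xi$ by a loop which has the same contribution
from the right half-plane and none from the left (Lemma \ref{cut}).
\item We lower the degree of the new loop by simple reflections until
it is diagonal. Each reflection gives one term of $\omega_+$ (Lemmas
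\ref{step} and \ref{last}).
\end{list}

A \emph{rational family} will mean a $G$-valued function of $\xi\in M$
and $y$ whose matrix entries are quotients of polynomials in $y$ with
Nash coefficients, the denominators being monic. The differential $d$
is always taken along $M$, with $y$ fixed.

We consider families $\gamma$ which, near $y=1$ and locally on $M$, are
presented as
\begin{equation}\label{localtype}
\gamma=\kappa\,(1-y)^\nu\kappa^\dagger,
\end{equation}
where $\kappa$ is $G$-valued, smooth, and holomorphic in $y$. We carry
the choice of $\kappa$ along with $\gamma$. Put
\begin{equation}\label{Xi}
\Xi=[\kappa|(1-y)^\nu|\kappa^\dagger]=[\kappa|\kappa^{-1}\gamma]
=\langle d\kappa\,\kappa^{-1}\wedge d\gamma\,\gamma^{-1}\rangle,
\end{equation}
and define two-forms
\[
\rho_1(\gamma)=\frac i4\Res_{y=1}\big(\Omega(\gamma)-\Xi\big)\frac{dy}y,
\qquad
\rho_z(\gamma)=\frac i4\Res_{y=z}\Omega(\gamma)\frac{dy}y
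\quad(z\in\C\setminus\{0,1\}).
\]
For a rational family let $\rho(\gamma)$ be the sum of
$\rho_z(\gamma)$ over $z\in\C\setminus\{0\}$. In the next two lemmas,
$\D$ is either $\C$ or the half-plane $\Re\,y>0$.

\begin{lemma}\label{gauge}
Suppose that $\gamma$ is holomorphic on $\D\setminus\{1\}$. Let
$b\colon M\times\D\to B^-$ be smooth and holomorphic in $y$, with
diagonal part fixed by $\dagger$. Then replacing $(\gamma,\kappa)$ by
$(b\gamma b^\dagger,b\kappa)$ does not change $\rho_z$ for any
$z\in\D\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}, $\Omega$ increases by $[b|\gamma|b^\dagger]$,
which is holomorphic on $\D\setminus\{1\}$. By (\ref{merge}), $\Xi$
increases by
$[b|\gamma|b^\dagger]-[b|\kappa]-[\kappa^\dagger|b^\dagger]$. So the
change in $\Omega-\Xi$ is holomorphic at $y=1$.
\end{proof}

\begin{lemma}\label{partialfractions}
Let $Q$ be a monic polynomial with Nash coefficients and all zeros in
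$\D$. Let $l$ be $N^-$-valued, with entries of the form $F/Q^j$, where
$F$ is Nash on $M\times\D$ and holomorphic in $y$. Then there is a
unique factorization $l=nl_0$ in $N^-$ such that $n$ is Nash on
$M\times\D$ and holomorphic in $y$, and $l_0$ is a rational family with
all poles in $\D$ and $l_0(\infty)=1$.
\end{lemma}

\begin{proof}
Write $F/Q^j=F_1+R/Q^j$, with $F_1$ holomorphic and
$\deg R<\deg Q^j$. The coefficients of $R$ are analytic by Cauchy's
formula. They are semialgebraic because they are determined by finitely
many derivatives of $F$ at the zeros of $Q$.

Suppose that $\log l$ involves only roots of height at most $-s$. Split
its component of height $-s$ in this way as $Z_1+Z_0$, with $Z_1$
holomorphic. Then $e^{-Z_1}le^{-Z_0}$ has entries of the same form and
involves only roots of height at most $-s-1$. Existence follows by
induction, and uniqueness from Liouville's theorem.
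\end{proof}

\begin{defn}
Let $\lambda\in W\nu$. A family $\gamma=lhl^\dagger$, where $l$ and
$h=h^\dagger$ are rational families in $N^-$ and $H$, is
\emph{admissible of degree $\lambda$} if:
\begin{enumerate}
\item[(i)] $\gamma$ is holomorphic on $\C\setminus\{1\}$ and is
presented as in (\ref{localtype});
\item[(ii)] $l$ and $h$ are regular at $0$, and $h(0)\in A$;
\item[(iii)] $l(\infty)=1$, and $(1-y)^{-\lambda}h$ is regular at
$\infty$ with value in $A$.
\end{enumerate}
\end{defn}

Locally on $M$ write $\xi=\Ad(\bu)\nu$ with $\bu$ smooth. We present
$\gamma_\xi$ in the form (\ref{localtype}) using
$\kappa=\bu\,(1+y)^{-\nu/2}$.

\begin{lemma}\label{cut}
There is an admissible family $\gamma_+$ of degree $\nu$, equivariant
for conjugation by $T$, such that
$\rho(\gamma_+)=\sum_{\Re\,z>0}\rho_z(\gamma_\xi)$.
\end{lemma}

\begin{proof}
Let $\D$ be the right half-plane, and write
$\gamma_\xi=lhl^\dagger$. For each character $\Lambda$ of $H$, the
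rational function $h^\Lambda$ equals $1$ at $0$ and has no zero or pole
on $i\R\cup\{\infty\}$. So it is a product of factors
$(1-y/y_j)^{n_j}$. Collecting those with $y_j\in\D$ gives
$h=h_+h_-$, with $h_\pm^\dagger=h_\pm$. No zero can cross the imaginary
axis as $\xi$ varies in $M$. Hence $h_\pm$ are rational families, and
$\sum_{y_j\in\D}n_j$ is constant. Its value at $\xi=\nu$ is
$\Lambda(\nu)$. It follows that
\[
\lim_{y\to\infty}(1-y)^{-\Lambda(\nu)}h_+^\Lambda
=\prod_{y_j\in\D}y_j^{-n_j}>0,
\]
since the nonreal $y_j$ occur in conjugate pairs.

Let $a$ be the holomorphic square root of $h_-$ on $\D$ which tends to
$1$ at $0$. It is Nash, and $a^\dagger=a$. By Lemma
\ref{partialfractions} we can write $a^{-1}la=nl_+$. Define
\[
\gamma_+=l_+h_+l_+^\dagger.
\]
On the closed left half-plane, $\gamma_+$ is regular with values in the
big cell. On $\D$ it equals $b\gamma_\xi b^\dagger$, where
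$b=n^{-1}a^{-1}$. So $\gamma_+$ is admissible, and Lemma \ref{gauge}
gives the formula for $\rho(\gamma_+)$. Each step commutes with
conjugation by $T$.
\end{proof}

\begin{lemma}\label{step}
Let $\gamma=lhl^\dagger$ be admissible of degree $\lambda$, and let
$\alpha$ be a simple root with $m=\alpha(\lambda)>0$. Write
$l=v\exp(cf_\alpha)$ with $v\in V_\alpha^-$, and put $\eta=h^\alpha$.
Define
\[
\zeta=(\eta^{1/2}c^\dagger)(0),\qquad
\zeta'=\lim_{y\to-\infty}(\eta^{1/2}c^\dagger)(y),
\]
using positive square roots. These are Nash functions, and $\zeta'=0$
if $m=1$. There is an admissible family $\hat\gamma$ of degree
$r_\alpha\lambda$ such that
\[
\rho(\gamma)=\rho(\hat\gamma)+
\frac{\omega_\C(\zeta)-\omega_\C(\zeta')}{\langle\alpha,\alpha\rangle}.
\]
Conjugating $\gamma$ by $t\in T$ multiplies $\zeta$ and $\zeta'$ by
$t^\alpha$, and conjugates $\hat\gamma$ by $r_\alpha tr_\alpha^{-1}$.
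\end{lemma}

\begin{proof}
At infinity $c=O(1/y)$, and $\eta$ is asymptotic to a positive multiple
of $(1-y)^m$. By (\ref{depth}), $m\le2$. This gives the assertions about
$\zeta$ and $\zeta'$. It also shows that $\phi=1+\eta cc^\dagger$ takes
the positive values $1+|\zeta|^2$ at $0$ and $1+|\zeta'|^2$ at
$\infty$.

Write $r=r_\alpha$, and put $\gamma'=r\gamma r^{-1}$ and
$\kappa'=r\kappa$. Multiplying two by two matrices gives
$\gamma'=l'h'l'^\dagger$ with
\[
l'=rvr^{-1}\exp(-\eta c^\dagger\phi^{-1}f_\alpha),\qquad
h'=rhr^{-1}\phi^{h_\alpha}.
\]
These are rational families because $\phi(\infty)\ne0$. So $\gamma'$
satisfies every condition for admissibility of degree $r\lambda$ except
$l'(\infty)=1$. Use Lemma \ref{partialfractions} with $\D=\C$ to write
$l'=n\hat l$. Then $\hat\gamma=\hat lh'\hat l^\dagger$ is admissible,
and $\rho(\hat\gamma)=\rho(\gamma')$ by Lemma \ref{gauge}. The
equivariance is clear.

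It remains to compare $\gamma$ and $\gamma'$, which have the same
$\Xi$. Write $\gamma=vgv^\dagger$. By Lemma \ref{gauss},
$\Omega(\gamma)=\Omega(g)+[v|g|v^\dagger]$. There is a similar formula
for $\gamma'$, with the same second term. Modulo the center of the Levi
subgroup of $\alpha$,
\[
g=\begin{pmatrix}s&p\\q&s'\end{pmatrix},\qquad
rgr^{-1}=\begin{pmatrix}s'&-q\\-p&s\end{pmatrix},
\]
where $s=\eta^{1/2}$, $p=sc^\dagger$, $q=sc$ and $ss'=1+pq$. Now
\[
\Omega(g)=\langle e_\alpha,f_\alpha\rangle\,\eta\,dc\wedge dc^\dagger
=\langle e_\alpha,f_\alpha\rangle
\big(dq\wedge dp+d\log s\wedge(p\,dq-q\,dp)\big).
\]
Subtracting the corresponding expression for $rgr^{-1}$, we obtain
\begin{align*}
\Omega(\gamma)-\Omega(\gamma')
&=\langle e_\alpha,f_\alpha\rangle
\big(2\,dq\wedge dp+d\log(1+pq)\wedge(p\,dq-q\,dp)\big)\\
&=\frac4{\langle\alpha,\alpha\rangle}\,\frac{dq\wedge dp}{1+pq}.
\end{align*}
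Call this $E(y)$. It is rational in $y$ and regular at $0$ and
$\infty$, where $(p,q)$ tends to $(\zeta,\bar\zeta)$ and
$(\zeta',\bar\zeta')$, respectively. By the residue theorem,
$\rho(\gamma)-\rho(\gamma')=\frac i4(E(\infty)-E(0))$. This is the
stated formula.
\end{proof}

\begin{lemma}\label{last}
If $\gamma$ is admissible of antidominant degree $\lambda$, then
$\rho(\gamma)=0$.
\end{lemma}

\begin{proof}
Let $v_\Lambda$ be a highest weight vector in an irreducible
representation of $G$. The least eigenvalue of $\nu$ in this
representation is $\Lambda(\lambda)$. By condition (i), the function
\[
(1-y)^{-\Lambda(\lambda)}\gamma\,v_\Lambda
=(1-y)^{-\Lambda(\lambda)}h^\Lambda\,l\,v_\Lambda
\]
is entire. By (iii) it tends to a multiple of $v_\Lambda$ at infinity,
so it is constant. As $\Lambda$ is arbitrary, $l=1$ and
$\gamma=a(1-y)^\lambda$ with $a$ independent of $y$. Thus
$\Omega(\gamma)=0$, and by (\ref{Xi}) the form
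$\Xi=\langle d\kappa\,\kappa^{-1}\wedge da\,a^{-1}\rangle$ is
holomorphic at $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{looptheorem}]
Starting from $\gamma_+$, apply Lemma \ref{step} with simple roots
$\alpha_1,\alpha_2,\dots$ until the degree is antidominant. The roots
$\beta_j=r_{\alpha_1}\cdots r_{\alpha_{j-1}}\alpha_j$ run once through
the positive roots with $\beta(\nu)>0$. At step $j$ we have
$m=\beta_j(\nu)$, and we obtain functions $\zeta_{\beta_j}$ and
$\zeta'_{\beta_j}$ of weight $\beta_j$. By Lemmas \ref{cut}, \ref{step}
and \ref{last},
\[
\sum_{\Re\,z>0}\rho_z(\gamma_\xi)=\omega_+.
\]
Since $\gamma_{-\xi}(y)=\gamma_\xi(-y)$, we have $M_{-\nu}=-M_\nu$. For
$\beta(\nu)<0$ we define $\zeta_\beta$ and $\zeta'_\beta$ by applying
the same construction to $-\xi$.

Put $\vartheta=d\bu\,\bu^{-1}$. For $\gamma_\xi$, formula (\ref{Xi})
reads $\Xi=-\langle\vartheta\wedge\Ad(\gamma_\xi)\vartheta\rangle$. This
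is rational in $y$ with poles only at $\pm1$. It vanishes at $0$ and
$\infty$, where $\Ad(\gamma_\xi)$ has square one and is therefore
symmetric. Hence
\[
\varpi(y)=\tfrac i4\big(\Omega(\gamma_\xi)-\Xi\big)
\]
is rational and regular on $i\R\cup\{\infty\}$, with $\varpi(0)=0$ and
$\varpi(\infty)=\frac i4\Omega((-1)^\xi)$. The residues of
$\varpi\,dy/y$ in the right half-plane sum to $\omega_+$. Replacing
$\xi$ by $-\xi$ replaces $\varpi(y)$ by $\varpi(-y)$, so those in the
left half-plane sum to $\omega_-$. The residue theorem gives (a).

In (b) we may take $\bu\in U^\iota$ along $\Ad(U^\iota)\nu$. There
$\iota\vartheta=\vartheta$ and $\iota(\gamma_\xi(y))=\gamma_\xi(-y)$.
Since $\iota$ preserves $\Omega$ and the Killing form, the restriction
of $\varpi$ is even in $y$. This proves (b).

For (c) we may assume $\beta(\nu)=2$. Take
$\bu=\exp\varepsilon(f_\beta-e_\beta)$ and work modulo $\varepsilon^2$.
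In the proof of Lemma \ref{cut} we find $h_+=(1-y)^\nu$,
$a=(1+y)^{-\nu/2}$, and
\[
\log(a^{-1}la)=\frac{-4\varepsilon y}{(1+y)(1-y)^2}\,f_\beta,\qquad
\log l_+=-\frac{\varepsilon(1+y)}{(1-y)^2}\,f_\beta.
\]
To this order, the steps before the one belonging to $\beta$ only
conjugate by $r_{\alpha_j}$. Therefore
$|\zeta_\beta|=|\varepsilon|+O(\varepsilon^2)$.
\end{proof}

\begin{remark}
In rank one, take
$\xi=\frac12\left(\begin{smallmatrix}c&z\\\bar z&-c\end{smallmatrix}\right)$
with $c^2+|z|^2=1$ and $c>0$. The construction gives
$\zeta=-z/\sqrt{c(1+c)}$, so that $1+|\zeta|^2=1/c$.
\end{remark}

\section{The Minuscule Case}\label{minuscule}

In this section $X$ is irreducible of equal rank, so that $\g$ is
simple. The terms with $\zeta'_\beta$ in Theorem \ref{looptheorem} are
absent when $\nu$ is \emph{minuscule}, meaning that the roots take only
the values $0,\pm1$ on it. The next lemma is the familiar realization of
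these spaces in Hermitian symmetric spaces, arranged to respect the
triangular decomposition.

\begin{lemma}\label{realization}
If $X$ is not in the list (\ref{seven}), then one of the following
holds.
\begin{enumerate}
\item[(a)] $\Theta=\Ad((-1)^\nu)$ for a minuscule $\nu\in\a$.
\item[(b)] There are a simple Lie algebra $\tilde\g$, with compact form
and triangular decomposition, and an involution $\iota$ preserving
these, such that $\g=\tilde\g^\iota$ with the induced data. Moreover,
$\Theta$ is the restriction of $\Ad((-1)^\nu)$ for a minuscule
$\nu\in\tilde\a$ with $\iota\nu=-\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) holds for the Hermitian spaces. These include the equal rank
spaces of type $A$, as well as EIII and EVII.

In types $B$, $C$, $D$, take $\tilde\g=\mathfrak{sl}(N,\C)$ and
$\iota(Z)=-JZ^tJ^{-1}$, where $J$ is symmetric or skew and antidiagonal
with entries $\pm1$. Then $\Theta=\Ad(\epsilon)$ for a diagonal matrix
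$\epsilon$ with $\epsilon_j\epsilon_{N+1-j}=1$ and $\epsilon^2=\pm1$. If
$\epsilon^2=-1$, then (a) holds with $\nu=\epsilon/2i$. If
$\epsilon^2=1$, then (b) holds with $\nu$ the traceless part of
$\epsilon/2$.

Only FII remains. Let $\iota$ be the diagram automorphism of $E_6$.
Restricted to $F_4$, the $27$-dimensional representation has a zero
weight. Hence there is a minuscule $\nu$ with $\iota\nu=-\nu$. The
involution $\iota$ interchanges the $16$ roots on which $\nu$ is $1$
with the $16$ on which it is $-1$. So $\Ad((-1)^\nu)$ restricts to an
involution of $F_4$ with $\dim\p=16$, which is of type FII. Any two
involutions of this type fixing $\h$ are conjugate under $N_U(T)$. This
group commutes with $\iota$, and it normalizes $\tilde\h$, the
centralizer of $\h$. A suitable conjugate of $\nu$ therefore gives
$\Theta$.
\end{proof}

\begin{lemma}\label{crown}
If $\nu$ is minuscule, then $\gamma_\xi(y)$ lies in the big cell for all
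$\xi\in\Ad(U)\nu$ and all $y\in i\R$.
\end{lemma}

\begin{proof}
We use the following theorem of Huckleberry (\cite{Hu}; see \cite{M} for
an elementary proof). Let $G_\R=N_\R A_\R K_\R$ be an Iwasawa
decomposition of a connected real form of a complex semisimple group.
If every restricted root has absolute value less than $\pi/2$ on
$Y\in\mathrm{Lie}(A_\R)$, then $G_\R\exp(iY)\subset BK_\R^\C$, where $B$
is a Borel subgroup of the complexification containing $N_\R A_\R$.

Apply this to $G_\R=\{(g,g^{-*})\}\subset G\times G$. Then $K_\R^\C$ is
the diagonal and $B=B^-\times B^+$. The map
$(g_1,g_2)\mapsto g_1g_2^{-1}$ shows that
$\bu\,e^{2iY}\bu^{-1}\in B^-B^+$ whenever $\bu\in U$, $Y\in\a$, and
$|\beta(Y)|<\pi/2$ for all roots $\beta$. For $y\in i\R$ we have
$\gamma_\xi(y)=e^{is\xi}$ with $|s|<\pi$, so the lemma follows.
\end{proof}

\begin{theorem}\label{global}
If $X$ has equal rank and is not in the list (\ref{seven}), then $S(1)$
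has a $T$-equivariant algebraic factorization.
\end{theorem}

\begin{proof}
Take $\nu$ from Lemma \ref{realization}, with $\tilde\g=\g$ in case (a).
We apply Section \ref{loops} to the adjoint group $\tilde G$ of
$\tilde\g$. Since $K$ centralizes $\nu$, the map
\[
x=\bu\cdot1\mapsto\xi=\Ad(\bu)\nu
\]
is well defined, Nash and $T$-equivariant. The image of $x$ in
$\tilde G$ is $(-1)^\xi(-1)^\nu$. So for $x\in S(1)$ the point
$\gamma_\xi(\infty)$ lies in the big cell. By Lemma \ref{crown} and
connectedness, $S(1)$ maps into $M_\nu$.

In case (a), Lemma \ref{form} and Theorem \ref{looptheorem}(a) give
$\omega=\omega_++\omega_-$. This is an expression (\ref{factored}) with
$n=\dim_\C(\n^+\cap\p^\C)=\frac12\dim X$ terms.

In case (b), the Killing form of $\tilde\g$ restricts to $e$ times that
of $\g$, for a positive rational number $e$. Parts (a) and (b) of
Theorem \ref{looptheorem} give $\omega=\frac2e\,\omega_+$. The number of
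terms is the dimension of the $(+1)$-eigenspace of
$\operatorname{ad}\nu$ in $\tilde\n^+$. Now $\iota$ interchanges this
space with the $(-1)$-eigenspace, and $\n^+\cap\p^\C$ consists of the
$\iota$-fixed vectors in their sum. So again there are
$n=\frac12\dim X$ terms.

In both cases we have an equivariant Nash map
$\zeta\colon S(1)\to\C^n$ satisfying (\ref{factored}). It is a local
diffeomorphism because $\omega$ is nondegenerate. Let $\beta_j$ be the
weight of $\zeta_j$. Contracting (\ref{factored}) with the vector field
generated by $iY$, and using Lemma \ref{form}(b), we get
\begin{equation}\label{moment}
\tfrac12\langle\log h,Y\rangle
=-\sum_jc_j\,\beta_j(Y)\log(1+|\zeta_j|^2)+\mathrm{const},
\qquad Y\in\a.
\end{equation}
Since $h$ is proper, so is $\zeta$. Hence $\zeta$ is a connected
covering of $\C^n$, that is, a diffeomorphism.
\end{proof}

The weights $\beta_j$ are restrictions of positive roots, and they are
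weights of the tangent space at the basepoint. So they are exactly the
roots of $\n^+\cap\p^\C$, and we use these to index the coordinates. If
$c/c'$ is a positive rational number, the radial map defined by
$(1+|\hat\zeta|^2)^{c'}=(1+|\zeta|^2)^c$ is a Nash diffeomorphism of
$\C$ with $c'\omega_\C(\hat\zeta)=c\,\omega_\C(\zeta)$. We may
therefore assume that $c_\beta=1/\langle\beta,\beta\rangle$. This gives
the counterpart of \cite[Theorem 5.2(c)]{CP}.

\begin{corollary}
Let $\delta$ be half the sum of the positive roots. In these
coordinates, the diagonal part and the $U$-invariant measure on $S(1)$
are
\[
h=\prod_\beta(1+|\zeta_\beta|^2)^{-h_\beta},\qquad
dV=\mathrm{const}\cdot\prod_\beta
\frac{i\,d\zeta_\beta\wedge d\bar\zeta_\beta}
{(1+|\zeta_\beta|^2)^{1+\delta(h_\beta)}}.
\]
\end{corollary}

\begin{proof}
The first formula is (\ref{moment}), since $\zeta(1)=0$. The second says
that $F=dV/\omega^n$ is a constant multiple of $h^\delta$ (compare
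\cite{Pi1}). Let $H_\delta\in\a$ be dual to $\delta$. The Lie bracket
sends $\H\in\wedge^2\u$ to $\pm2iH_\delta$. So the $dV$-divergence of
the Hamiltonian vector field of a function is, up to sign, the
derivative of that function along the field generated by $2iH_\delta$.
By Lemma \ref{form}(b) the latter field has Hamiltonian
$\log h^\delta$. Hence $F$ is a multiple of $h^{\pm\delta}$. The sign is
positive because $F$, a multiple of the Pfaffian of $\Pi_X$, is bounded.
\end{proof}

\section{The Exceptional Case}\label{exceptional}

The two propositions below hold for every irreducible equal rank space.
We need them only for the spaces in (\ref{seven}).

\begin{proposition}\label{local}
The basepoint has a $T$-invariant neighborhood in $S(1)$ with
$T$-equivariant Nash coordinates satisfying (\ref{factored}).
\end{proposition}

\begin{proof}
Write $\Theta=\Ad(e^{2\pi iY})$, with $Y$ in a $W$-translate of the
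closed fundamental alcove. Then $\nu=2Y$ satisfies (\ref{depth}). The
centralizer of $\nu$ in $U$ is connected and so lies in $K$. We thus
have a $T$-equivariant submersion
\[
\Ad(U)\nu\to X,\qquad\Ad(\bu)\nu\mapsto\bu\cdot1.
\]
By Lemma \ref{form} and Theorem \ref{looptheorem}(a), it pulls $\omega$
back to $\omega_++\omega_-$ near $\nu$.

The tangent space at $\nu$ is a sum of inequivalent real
two-dimensional $T$-modules, one for each $\beta>0$ with
$\beta(\nu)\ne0$. By equivariance, $d\zeta_\beta$ and $d\zeta'_\beta$ at
$\nu$ are multiples of the complex coordinate on the summand for
$\beta$. For each $\beta$ with $|\beta(\nu)|=2$, Theorem
\ref{looptheorem}(c) lets us choose a sign such that
$d(\zeta_\beta\pm\zeta'_\beta)\ne0$ at $\nu$. Near $\nu$, the equations
$\zeta_\beta\pm\zeta'_\beta=0$ then define a $T$-invariant Nash
submanifold. Its tangent space is the sum of the summands with
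$|\beta(\nu)|=1$, so it maps to $X$ by a local diffeomorphism. On it the
terms of $\omega_++\omega_-$ with $|\beta(\nu)|=2$ cancel. The remaining
$\zeta_\beta$ are the required coordinates.
\end{proof}

Since $\Theta\ne1$, there is a simple root $\alpha$ with
$\Theta e_\alpha=-e_\alpha$.

\begin{proposition}\label{cayley}
For such a root, $\w=r_\alpha^{-1}$ lies in $X$, and
$T_w=\exp(\t\cap\ker\alpha)$. There is a $T_w$-equivariant Nash
symplectomorphism
\[
S(1)\simeq\Big(\C,\frac{\omega_\C}{\langle\alpha,\alpha\rangle}\Big)
\times S(\w),
\]
where $T_w$ acts trivially on $\C$.
\end{proposition}

\begin{proof}
Put $A'=\exp(\a\cap\ker\alpha)$, $P=V_\alpha^-A'\,SL(2,\C)$ and
$\epsilon=\mathrm{diag}(1,-1)$. A point $x=vag\cdot1$ of $P\cdot1$
equals $v\,a^2(g\epsilon g^*\epsilon)\,v^{-\sigma}$. It therefore
determines the Hermitian matrix
\[
Q(x)=g\epsilon g^*,\qquad\det Q=-1.
\]
The map $Q$ is Nash and $SL(2,\C)$-equivariant, and its fibers are the
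orbits of $V_\alpha^-A'$. So the $N^-A$-orbits in $P\cdot1$ can be read
off from $Q$. Inside $X\cap P\cdot1$ we find two leaves
\[
S(1)=\{Q_{11}>0\},\qquad S(\w)=\{Q_{11}=0,\ Q_{12}=1\}.
\]
Here $\w=r_\alpha^{-1}$ is the image of $1$ under a rotation through
$\pi/4$. By transversality $S(\w)$ has codimension two. The torus $T_w$
commutes with $SL(2,\C)$, and hence with the constructions below.

For $x\in S(1)$ let $\mu$ be the positive eigenvalue of $Q(x)$. There is
a unique $k_0(x)\in SU(2)$ with positive diagonal such that
$\pi(x)=k_0(x)^{-1}\cdot x$ has $Q=\mathrm{diag}(\mu,-\mu^{-1})$. Thus
$\pi$ is a $T$-equivariant retraction of $S(1)$ onto the submanifold
$Z=\{Q_{12}=0\}$. Put
\[
\zeta=\frac{Q_{12}}{\sqrt{Q_{11}(Q_{11}+\mu^{-1})}},
\qquad\text{so that}\qquad1+|\zeta|^2=\frac\mu{Q_{11}}.
\]
These equations recover $Q$ from $\mu$ and any $\zeta\in\C$. Hence
$(\zeta,\pi)\colon S(1)\to\C\times Z$ is a Nash diffeomorphism.

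Let $E\supset Z$ be the hypersurface in $S(1)$ on which $Q$ is real. For
$x\in E$ there are exactly two rotations $\pm k\in SO(2)$ with
$k^{-1}\cdot x\in S(\w)$. They are not diagonal, so exactly one of them,
$k(x)$, lies in $C_\alpha$. Put $\tau(x)=k(x)^{-1}\cdot x$. The same
reasoning in the other direction shows that $\tau\colon Z\to S(\w)$ is a
Nash diffeomorphism.

The Poisson map $C_\alpha\times S(\w)\to X$ is a local symplectomorphism
over $S(1)$, because the dimensions agree. Since $k(x)$ varies in a
curve, it follows that
\begin{equation}\label{page}
\omega|_E=\tau^*\omega_{S(\w)}.
\end{equation}
In particular $\tau\colon Z\to S(\w)$ is symplectic. Also
$\tau\circ\pi=\tau$ on $E$. To see this, note that
$k_0(x)^{-1}k(x)=\pm k(\pi(x))$. The sign is a continuous function of
$Q(x)$ on the connected set of real symmetric matrices with determinant
$-1$ and $Q_{11}>0$, and it is positive for diagonal $Q$.

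It remains to prove that
\[
\omega=\pi^*(\omega|_Z)+\omega_\C(\zeta)/\langle\alpha,\alpha\rangle.
\]
The two sides have the same restriction to $E$, by (\ref{page}) and
because $\zeta$ is real there. Both are invariant under the circle
generated by $ih_\alpha/2$, which rotates $\zeta$ with unit speed. By
Lemma \ref{form}(b), their contractions with its generator are
\[
\frac{d\log Q_{11}}{\langle\alpha,\alpha\rangle}\qquad\text{and}\qquad
\frac{d\log\mu-d\log(1+|\zeta|^2)}{\langle\alpha,\alpha\rangle},
\]
which are equal. Every orbit of the circle outside $Z$ meets $E$
transversally. So the two sides agree outside $Z$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X'$ be the equal rank space which Proposition \ref{cuspidal}
attaches to $S(\w)$. Part (c) follows by applying Proposition
\ref{local} to its factors. By Theorem \ref{global}, $S(\w)$ has a
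$T_w$-equivariant algebraic factorization unless some factor of $X'$ is
in the list (\ref{seven}). We determine when this can happen.

If $X$ is a group there are no imaginary roots, so assume that $\g$ is
simple. If all roots are imaginary, then $X'=X$ and the leaf is open.
Otherwise the imaginary roots correspond to a proper subdiagram of the
Dynkin diagram. Its components are classical unless $\g$ is $E_7$ or
$E_8$. In those two types $\theta$ acts on $\h$ as the involution
$w\ne1$, which is a product of reflections in mutually orthogonal roots.
The imaginary roots are the roots orthogonal to these. The roots
orthogonal to a given root form a system of type $D_6$ in $E_7$, and of
type $E_7$ in $E_8$. So an exceptional component occurs only when
$\g=E_8$ and $w$ is the reflection in a root $\beta$.

In that case $U'$ has type $E_7$. Since $ih_\beta\in\u^{-\theta}$
centralizes $U'$, the rank of the symmetric space $X'$ is less than that
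of $X$. The spaces EV, EVI, EVII and EIX have ranks $7$, $4$, $3$ and
$4$. So if $X$ is EIX, then $X'$ is EVII or a point. This proves (a).

An open leaf of a space in (\ref{seven}) becomes $S(1)$ when we pass to
$X'$. By Proposition \ref{cayley} it is the product of a plane and a
leaf for which $w$ is a reflection, equivariantly for a subtorus of
codimension one. Unless $X$ is EVIII, part (a) applies to the second
factor, and (b) follows for these open leaves. For a leaf of EVIII with
$w$ a reflection, $X'$ has type $E_7$, so the cases already proved give
codimension at most one. Proposition \ref{cayley} then gives codimension
at most two for the open leaves of EVIII. This proves (b).

Finally, by \cite[Proposition 3.4 and Theorems 3.5 and 4.1]{CP}, the map
$g_0K\mapsto\bu\cdot1$ from the proof of Lemma \ref{form} carries each
leaf of $\Pi_{X_0}$ onto $S(1)$ by an equivariant symplectomorphism.
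This holds whether or not $X$ has equal rank. The Iwasawa decomposition
is Nash, so (d) follows.
\end{proof}

\end{document}
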